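\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{sclaim}[theorem]{SubClaim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bool}{{\bf B}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\Depth}{{\rm Depth}}
\newcommand{\Then}{{\underline{Then}}}

\title{On ${\rm DEPTH}^+$ of ultraproducts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boolean algebras, Depth, ultraproducts}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garti and Shelah that bounds
the $\Depth^+$ of an ultraproduct of Boolean algebras by the successor
of a suitable bound for the factors. The proof consists of one
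recursion and the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

Among the problems studied in Monk's book \cite{Mo} is that of
comparing a cardinal invariant of an ultraproduct of Boolean algebras
with its values on the factors. This note concerns the depth and its
variant $\Depth^+$. Throughout, ``increasing'' means strictly
increasing.

\begin{definition}
\label{depth}
For a Boolean algebra $\bool$, let $\Theta$ be the set of cardinals
$\theta$ such that $\bool$ has an increasing sequence of length
$\theta$. Put
$$
\Depth(\bool)=\sup\Theta,\qquad
\Depth^+(\bool)=\sup\{\theta^+:\theta\in\Theta\}.
$$
\end{definition}

Thus $\Depth^+(\bool)\leq\lambda$ says exactly that $\bool$ has no
increasing sequence of length $\lambda$. The theorem we reprove is the
main result of \cite{GS1}.

\begin{claim}[Garti and Shelah]
\label{gs}
Let $D$ be an ultrafilter on an infinite cardinal $\kappa$, and let
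$\bool_i$ $(i<\kappa)$ be Boolean algebras. Assume
\begin{enumerate}
\item[(a)] $\lambda$ is an infinite regular cardinal,
\item[(b)] $|\alpha|^\kappa<\lambda$ for all $\alpha<\lambda$,
\item[(c)] $\Depth^+(\bool_i)\leq\lambda$ for all $i<\kappa$.
\end{enumerate}
\Then\ $\Depth^+(\prod_{i<\kappa}\bool_i/D)\leq\lambda^+$.
\end{claim}

Shelah \cite{Sh3} had earlier obtained the bound $\lambda$ when there
is a strongly compact cardinal in the interval $(\kappa,\lambda]$.
The proof of Claim \ref{gs} in \cite{GS1} uses a chain of elementary
submodels, club and stationary sets, and a $\kappa^+$-complete filter
on each of $\lambda$ intervals of ordinals. The filters serve to
compare two terms of the desired sequence through a third element
lying between them. In \cite[\S2]{GS2} the same authors shortened the
argument and weakened (b) to $\lambda^\kappa=\lambda$, keeping the
submodels, the filters and the intermediate elements. That is the
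simplest earlier proof known to us.

The proof below needs none of these devices, and it assumes only
$\lambda^\kappa=\lambda$ in place of (a) and (b). Given an increasing
$\lambda^+$-sequence in the ultraproduct, we pass to a subsequence in
which every term dominates all the coordinatewise mixtures of its
predecessors that the sequence ever dominates. Each term can then be
assigned a coordinate in such a way that the terms assigned to $i$
increase in $\bool_i$.

The ingredients have precedents. Comparing all terms with one top
element and finishing by the pigeonhole principle is the pattern of the
Erd\H{o}s--Rado theorem \cite{ER}, and \cite{GS1,GS2} follow it too.
Going far enough along an increasing sequence to settle its comparison
with every member of a small product is familiar from pcf theory
\cite[Ch.~II]{Sh1}. Golshani and Shelah use this device for cuts in
ultrapowers of linear orders in the proof of
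\cite[Theorem 2.16]{GoSh}. Our contribution is the observation that
repeating this step $\lambda$ times proves Claim \ref{gs} directly.

\section{Bounding ${\rm DEPTH}^+$ by thinning out}

\begin{notation}
\label{not}
\begin{enumerate}
\item[(a)] $\kappa$ and $\lambda$ denote infinite cardinals.
\item[(b)] $\bool=\prod_{i<\kappa}\bool_i/D$ is an ultraproduct of
Boolean algebras.
\item[(c)] For $f,g\in\prod_{i<\kappa}\bool_i$ we write $f<_D g$ if
$\{i<\kappa:f(i)<g(i)\}\in D$, that is, if $f/D<g/D$ in $\bool$.
\end{enumerate}
\end{notation}

\begin{claim}
\label{main}
Assume
\begin{enumerate}
\item[(a)] $\lambda^\kappa=\lambda$,
\item[(b)] $\Depth^+(\bool_i)\leq\lambda$ for all $i<\kappa$.
\end{enumerate}
\Then\ $\Depth^+(\bool)\leq\lambda^+$.
\end{claim}

\begin{conclusion}
\label{con}
\begin{enumerate}
\item[(1)] Claim \ref{gs} holds.
\item[(2)] (\cite{GS1}) If $\lambda^\kappa=\lambda$ and
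$\Depth(\bool_i)\leq\lambda$ for all $i<\kappa$, then
$\Depth(\bool)\leq\lambda^+$.
\end{enumerate}
\end{conclusion}

\begin{proof}
(1) The hypotheses of Claim \ref{gs} give
$\kappa<2^\kappa<\lambda=\cf(\lambda)$. So every function from $\kappa$
to $\lambda$ is bounded, and
$\lambda^\kappa\leq\sum_{\alpha<\lambda}|\alpha|^\kappa\leq\lambda$.
Hence Claim \ref{main} applies.

(2) We have $\Depth^+(\bool_i)\leq\lambda^+$, and
$(\lambda^+)^\kappa=\lambda^\kappa\cdot\lambda^+=\lambda^+$ by
Hausdorff's formula. Claim \ref{main}, applied to $\lambda^+$, shows
that $\bool$ has no increasing sequence of length $\lambda^{++}$.
\end{proof}

\begin{proof}[Proof of Claim \ref{main}]
Suppose that $\langle f_\alpha:\alpha<\lambda^+\rangle$ is
$<_D$-increasing in $\prod_{i<\kappa}\bool_i$. We shall find an
increasing sequence of length $\lambda$ in some $\bool_i$, contrary
to (b).

By recursion on $\xi<\lambda$ we choose a subsequence
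$g_\xi=f_{\alpha_\xi}$. At stage $\xi$ let
$$
H_\xi=\prod_{i<\kappa}\{g_\eta(i):\eta<\xi\},
$$
a set of size at most $\lambda^\kappa=\lambda$. For each $h\in H_\xi$
that satisfies $h<_D f_\alpha$ for some $\alpha$, fix one such
$\alpha$. As $\lambda^+$ is regular, we can choose
$\alpha_\xi<\lambda^+$ above all these ordinals and above every
$\alpha_\eta$ with $\eta<\xi$. Then
\begin{equation}
\tag{$*$}
\text{if $h\in H_\xi$ and $h<_D f_\alpha$ for some $\alpha<\lambda^+$,
then $h<_D g_\xi$.}
\end{equation}
After the recursion, choose $\delta<\lambda^+$ above every
$\alpha_\xi$, and put $f=f_\delta$.

Call a coordinate $i<\kappa$ \emph{good for} $\xi<\lambda$ if
\begin{enumerate}
\item[(i)] $g_\xi(i)<f(i)$, and
\item[(ii)] for every $\eta<\xi$, if $g_\eta(i)<f(i)$ then
$g_\eta(i)<g_\xi(i)$.
\end{enumerate}
By SubClaim \ref{good} below, every $\xi<\lambda$ has a good
coordinate. Since $\lambda^\kappa=\lambda$, K\"onig's theorem gives
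$\cf(\lambda)>\kappa$. So a single $i$ is good for all members of some
set $Z\subseteq\lambda$ of size $\lambda$. If $\eta<\xi$ are in $Z$,
then (i) for $\eta$ and (ii) for $\xi$ yield $g_\eta(i)<g_\xi(i)$.
Thus $\langle g_\xi(i):\xi\in Z\rangle$ is an increasing sequence of
length $\lambda$ in $\bool_i$.
\end{proof}

\begin{sclaim}
\label{good}
Every $\xi<\lambda$ has a good coordinate.
\end{sclaim}

\begin{proof}
The set $A$ of coordinates satisfying (i) is in $D$, because
$\alpha_\xi<\delta$. Suppose that (ii) fails at every $i\in A$; in
particular $\xi>0$. For each $i\in A$ choose
$h(i)\in\{g_\eta(i):\eta<\xi\}$ such that
$$
h(i)<f(i)\quad\text{and}\quad h(i)\not<g_\xi(i),
$$
and for $i\notin A$ put $h(i)=g_0(i)$. Then $h\in H_\xi$. Since
$A\in D$, we have $h<_D f=f_\delta$ but not $h<_D g_\xi$. This
contradicts $(*)$.
\end{proof}

The successor in these bounds cannot be removed in ZFC, if ZFC is
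consistent. Shelah \cite[Claim 5.1]{Sh2} proved that if
$\square_\lambda$ holds and $\kappa=\cf(\kappa)<\lambda$, then there
are Boolean algebras $\bool_i$ $(i<\kappa)$ of depth at most $\lambda$
such that $\Depth(\bool)\geq\lambda^+$ for every uniform ultrafilter
$D$ on $\kappa$. When also $\lambda^\kappa=\lambda$, these algebras
attain the bound of Conclusion \ref{con}(2).

\begin{remark}
\label{rem}
The proof uses neither the Boolean operations nor the maximality of
$D$. It therefore shows the following. Let $\lambda^\kappa=\lambda$,
let $D$ be a proper filter on $\kappa$, and let $P_i$ $(i<\kappa)$ be
partial orders. If $\prod_{i<\kappa}P_i$ has a $<_D$-increasing
sequence of length $\lambda^+$, where $f<_D g$ means
$\{i:f(i)<g(i)\}\in D$, then some $P_i$ has an increasing sequence of
length $\lambda$.
\end{remark}

\end{document}
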